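\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\DontPrintSemicolon
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\hf}{\widehat f}
\newcommand{\Trunc}{\mathsf{Truncate}}
\newcommand{\Est}{\mathsf{Estimate}}

\title{Budget-Independent Influence Maximization\\ with Quadratic Dependence on the Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}
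\begin{document}
\maketitle

\begin{abstract}
Recent algorithms for influence maximization run in nearly linear time for every seed budget $k$. Zhang obtains a $(1-1/e-\eps)$ approximation with probability $1-\delta$ in $O((m+n)\eps^{-3}\log(2n/\delta))$ expected time. We improve this to $O((m+n)\eps^{-2}\log(2n/\delta))$ worst-case time, for independent cascades and, with local sampling costs charged, for triggering models. The guarantee holds against the fractional optimum. With one more logarithmic factor, we compute a single ordering that serves all budgets.

The algorithm cuts all reverse searches at a common cost, determined by a total work budget, and runs ordinary greedy on the pieces. Whenever the cut loses information, the first greedy steps gain enough to pay for the loss. For algorithms that access the diffusion by sampling, we prove a matching lower bound of $\Omega((m+n)\eps^{-2}\log(n/k))$. It is unconditional against the fractional optimum. Against the integral optimum, it holds for polynomial-time algorithms under a hypothesis on random constraint satisfaction.
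\end{abstract}

\section{Introduction}
A campaign that can recruit only a few members of a network must rely on them to reach everyone else. Influence maximization is the problem of choosing these members, taking into account that their audiences are random and may overlap~\citep{KKT15}.

An instance has a directed graph $G=(V,E)$ with $n$ vertices and $m$ edges, a diffusion model, and a budget $k$. Write $\sigma(S)$ for the expected number of vertices activated by a seed set $S$, and $\OPT_k=\max_{|S|\le k}\sigma(S)$. In the independent cascade (IC) and triggering models, greedy selection with exact values achieves the ratio
\[
 \rho_k=1-(1-1/k)^k>1-1/e,
\]
and beating $1-1/e$ by a constant is NP-hard~\citep{NWF78,Feige98,KKT15}.

The fastest algorithms with this guarantee, up to an error $\eps$, run greedy on sampled reverse-reachable (RR) sets~\citep{BBCL14}. TIM~\citep{TIM14} has failure probability $\delta$ and expected time $O((m+n)\eps^{-2}[k\log n+\log(1/\delta)])$. The factor $k$ was removed independently by \citet{Seddighin26}, whose bound is stated as $\widetilde O_\eps(m+n)$, and by \citet{Zhang26}, whose expected time is
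\begin{equation}
 O\!\left(\frac{m+n}{\eps^3}\left[\ln\frac{en}{k}+\frac1k\ln\frac4\delta\right]\right).
 \label{eq:zhang}
\end{equation}
Thus the factor $k$ was exchanged for a factor $1/\eps$. A deterministic time limit costs a further factor of order $\log(1/\delta)$ in Zhang's analysis. Zhang asks whether the dependence on $\eps$ can be improved, and whether one ordering can serve all budgets.

We answer both questions affirmatively. Our guarantees are relative to the optimum $\LP_k\ge\OPT_k$ of the standard fractional relaxation, defined in Section~\ref{sec:fractional}.

\begin{theorem}[Quadratic precision in worst-case time]
\label{thm:main}
Given an IC network in adjacency lists, $1\le k\le n$, $0<\eps\le1/4$, and $0<\delta<1/2$, Algorithm~\ref{alg:main} returns a set $S$ of $k$ vertices with
\[
 \Prob\bigl[\sigma(S)\ge(\rho_k-\eps)\LP_k\bigr]\ge1-\delta .
\]
Every execution takes time
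\begin{equation}
 O\!\left(\frac{m+n}{\eps^2}\left[\ln\frac{en}{k}+\frac1k\ln\frac4\delta\right]\right)
 \subseteq O\!\left((m+n)\eps^{-2}\log\frac{2n}\delta\right).
 \label{eq:time}
\end{equation}
\end{theorem}

The bound~\eqref{eq:time} is~\eqref{eq:zhang} multiplied by $\eps$, and it is at most TIM's bound divided by $k$.

\begin{theorem}[One ordering for all budgets]
\label{thm:order}
For the same networks, $\eps$, and $\delta$, Algorithm~\ref{alg:order} takes worst-case time $O((m+n)\eps^{-2}\log(2n)\log(2n/\delta))$ and returns an ordering $v_1,\dots,v_n$ of $V$. With probability at least $1-\delta$,
\[
 \sigma(\{v_1,\dots,v_k\})\ge(1-1/e-\eps)\LP_k\qquad\text{for all }1\le k\le n.
\]
\end{theorem}

Both theorems extend to triggering models (Section~\ref{sec:trigger}). Both algorithms use only \emph{sampling access}: they know $G$, and they learn about the diffusion by drawing the live in-neighbors of a vertex $v$, at a cost of $1+\deg^-(v)$. In this model, Theorem~\ref{thm:main} is optimal for constant $\delta$.

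\begin{theorem}[Matching lower bounds]
\label{thm:lower}
Let $0<\eps\le1/80$ and $r\ge1$. Call an algorithm with sampling access \emph{frugal} if its sampling cost never exceeds $10^{-5}(m+n)\eps^{-2}\ln(n/k)$.
\begin{enumerate}
\item[(a)] For every $k\ge2$ and every frugal algorithm, there is an IC network with $n/k\ge r$ on which the output satisfies $\sigma(S)\ge(\rho_k-\eps)\LP_k$ with probability at most $1/10$. If $k\ge1/\eps$, this also holds with $1-1/e$ in place of $\rho_k$.
\item[(b)] Under Hypothesis~\ref{hyp:csp}, no frugal polynomial-time algorithm achieves $\sigma(S)\ge(1-1/e-\eps)\OPT_k$ with probability $3/4$ on all triggering models with $n/k\ge r$.
\end{enumerate}
\end{theorem}

\paragraph{Scope and use of AI.}
Part~(b) is conditional, and Section~\ref{sec:conditional} explains why counting samples alone cannot prove it. Neither part covers algorithms that compute directly with the numerical edge probabilities. The algorithms, proofs, and text of this paper were produced by an AI system.

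\subsection{Related Work}
\paragraph{Reverse sampling.}
RR sampling is due to \citet{BBCL14}. TIM~\citep{TIM14} estimates the sample count in a separate phase, and IMM~\citep{IMM15} analyzes this step with martingales. HIST~\citep{GWWC20} ends a search when it meets a seed chosen earlier. \citet{Seddighin26} gave the first nearly linear bound for all budgets. His algorithm works in phases and uses capped traversals to simulate sampling from the RR sets not yet covered.

\paragraph{Coverage sketches and orderings.}
\citet{BEM17} introduced sketches that keep only part of each hyperedge and run greedy on what remains. In our notation, such sketches keep about $n/(\eps k)$ vertices per hyperedge and have size $\widetilde O(n/\eps^3)$; see also \citet{Ene25}. \citet{MV17} reach $\widetilde O(n/\eps^2)$ space in set-arrival streams, using the observation that any choice gaining $\OPT_k/k$ is as useful as a greedy choice. Their algorithm sees everything a candidate covers at once, which reverse searches do not provide. SKIM~\citep{CDPW14} orders the vertices for all budgets, with respect to an explicit list of live-edge graphs. Its time is $O(m\eps^{-2}\log^2n)$ plus the total size of the list. Theorem~\ref{thm:order} needs no such list.

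\paragraph{Lower bounds.}
\citet{Seddighin26} shows that complete RR samples of nearly linear total size do not suffice in an abstract coverage model. \citet{Kehne26} proves that solving maximum coverage to within $\eps$ of the optimum needs $\Omega(k\eps^{-2}\log n)$ samples. Our construction also hides slightly better candidates among many decoys, but it must apply at the weaker ratio $1-1/e-\eps$.

\paragraph{Comparison with previous approaches.}
The closest work is \citet{Zhang26}. From it we take the cost distribution $\pi$, the capped search, and the use of accumulated capped costs as a stopping rule, which builds on \citet{DKLR00}. Zhang gives up $\Theta(\eps k)$ seed positions in order to shorten the searches. The coverage sketches likewise choose their cap so that it loses at most an $\eps$ fraction of the optimum. We allow the cap to lose a constant fraction of the budget, and prove that greedy recovers all of it (Theorem~\ref{thm:free}).

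\subsection{Technique Overview}
\paragraph{Truncation costs $b$ seeds.}
Stop each reverse search once its cost exceeds $(m+n)/b$. If $b$ units of fractional seed are spread over the vertices in proportion to their costs, every interrupted search is fully covered. So greedy on the truncated sets competes with an optimum that has $k+b$ seeds. This lowers its guarantee by $O(b/k)$.

\paragraph{The same truncation gives a head start.}
We keep doubling the cap until all searches finish or a work budget is used up. In the second case, those $b$ fractional seeds cover at least five times the share $b/k$ of the optimum. The first $b$ greedy steps then cover at least three times that share, which outweighs the loss. The argument is deterministic and does not involve $\eps$.

\paragraph{All budgets.}
We repeat the construction with doubling sample counts and halving gain thresholds. For any one budget, only seven phases need to be tracked. The earlier phases supply the head start that pays for truncation and for changing samples between phases.

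\paragraph{Lower bounds.}
Many candidates cover each target independently, and a few hidden ones do so slightly more often. Together the hidden ones form a nearly perfect fractional solution. Sampling too little, an algorithm picks mostly decoys and falls short of $\rho_k-\eps$. Under Hypothesis~\ref{hyp:csp}, an efficient algorithm cannot tell this situation from one with a nearly perfect integral solution.

\subsection{Paper Structure}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:truncation} analyzes greedy on truncated samples, and Section~\ref{sec:count} chooses the parameters and proves Theorem~\ref{thm:main}. Section~\ref{sec:order} proves Theorem~\ref{thm:order}. Section~\ref{sec:trigger} treats triggering models, Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}
\label{sec:prelim}
All vertices are eligible as seeds. As in the earlier work, arithmetic operations and elementary random draws take unit time.

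\subsection{Diffusion models and RR sets}
In a \emph{triggering model}, each vertex $v$ independently draws a subset $T_v$ of its in-neighbors from a given distribution. The edges $(u,v)$ with $u\in T_v$ are \emph{live}, and $S$ activates the vertices reachable from it along live edges, including $S$ itself. In the IC model, each edge $(u,v)$ is live independently with probability $p_{uv}$~\citep{KKT15}.

An \emph{RR set} $R$ consists of the vertices that reach a uniformly random root along live edges. Since $S$ meets $R$ exactly when it activates the root, $\Prob[R\cap S\ne\varnothing]=\sigma(S)/n$~\citep{BBCL14}. A reverse breadth-first search generates $R$. It \emph{expands} a vertex $v$ by drawing $T_v$ and queueing the members not yet discovered. For IC this takes time $O(c(v))$, where
\[
 c(v)=1+\deg^-(v),\qquad C=\sum_{v}c(v)=m+n,\qquad \pi(v)=c(v)/C .
\]
For a vector $x$ indexed by $V$ and $A\subseteq V$, we write $x(A)=\sum_{v\in A}x(v)$.

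\subsection{The fractional optimum}
\label{sec:fractional}
For $x\in\mathbb R_{\ge0}^V$, define
\[
 f(x)=\E\min\{1,x(R)\},\qquad
 \phi_k=\max_{x\ge0,\ \|x\|_1\le k}f(x),\qquad \LP_k=n\phi_k .
\]
Fix a maximizer $x^{(k)}$. We identify sets with their indicator vectors, so $f(S)=\sigma(S)/n$. Hence $\LP_k\ge\OPT_k\ge k$, and $k/n\le\phi_k\le1$.

\subsection{Elementary inequalities}
There are at most $(en/k)^k$ subsets of $V$ of size at most $k$. Also, $(1-1/k)^{k-1}\ge1/e$ for $k\ge2$, and $\rho_k>0.63$ for $k\ge1$. We use a standard form of the Chernoff bound that is valid at stopping times.

\begin{lemma}[Time-uniform Chernoff bound]
\label{lem:chernoff}
Let $\xi_1,\xi_2,\dots\in[0,1]$ be independent with mean $p$, and let $0<\alpha\le1$ and $H>0$. Each of the following holds for all $t\ge1$ simultaneously, with probability at least $1-e^{-H}$:
\[
 \frac1t\sum_{i\le t}\xi_i\le(1+\alpha)p+\frac H{\alpha t},\qquad
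 \frac1t\sum_{i\le t}\xi_i\ge\Bigl(1-\frac\alpha2\Bigr)p-\frac H{\alpha t}.
\]
\end{lemma}
\begin{proof}
Convexity gives $\E e^{s\xi_i}\le\exp(p(e^s-1))$ for real $s$. Moreover, $e^\alpha-1\le\alpha+\alpha^2$ and $e^{-\alpha}-1\le-\alpha+\alpha^2/2$. So the processes
\[
 \exp\Bigl(\alpha\sum_{i\le t}[\xi_i-(1+\alpha)p]\Bigr)
 \quad\text{and}\quad
 \exp\Bigl(\alpha\sum_{i\le t}[(1-\alpha/2)p-\xi_i]\Bigr)
\]
are nonnegative supermartingales starting at one. By Ville's maximal inequality, each reaches $e^H$ with probability at most $e^{-H}$.
\end{proof}

\section{Reverse-Reachable Sampling with Truncated Searches}
\label{sec:truncation}
We first show when greedy loses nothing by seeing only part of each sample. We then generate such partial samples within a given work budget.

\subsection{Greedy on truncated samples}
\begin{definition}[Truncation and score]
Let $b\ge0$ be an integer. A \emph{$b$-truncation} of $R_1,\dots,R_N$ is a list of nonempty sets $P_i\subseteq R_i$ such that, for each $i$, either $P_i=R_i$ or $b\,\pi(P_i)\ge1$. Put
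\begin{gather*}
 \hf(x)=\frac1N\sum_{i}\min\{1,x(R_i)\},\qquad
 g(x)=\frac1N\sum_{i}\min\{1,x(P_i)\},\\
 \lambda(S)=\max_{v\in V}\bigl(g(S\cup\{v\})-g(S)\bigr).
\end{gather*}
The \emph{score} of the truncation is $y=g(b\pi)$.
\end{definition}

A \emph{greedy step} adds to $S$ an unselected vertex of gain $\lambda(S)$; if $S=V$, it does nothing. Successive gains are nonincreasing. Any sequence of at most $n$ steps takes total time $O(n+\sum_i|P_i|)$~\citep{BBCL14,Zhang26}. Indeed, keep the vertices in buckets by their number of uncovered sets, and scan each $P_i$ once, when it becomes covered. The pointer to the highest nonempty bucket only moves down.

Inequality~\eqref{eq:dual} below is the classical comparison of greedy with a linear relaxation~\citep{CFN77,NWF78}. The other two account for truncation.

\begin{lemma}[Truncation inequalities]
\label{lem:ineq}
For every $b$-truncation, $S\subseteq V$, and $x\ge0$,
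\begin{align}
 g(x)&\le g(S)+\|x\|_1\lambda(S),\label{eq:dual}\\
 \hf(x)&\le g(S)+(\|x\|_1+b)\lambda(S),\label{eq:extra}\\
 0\le\hf(S)-g(S)&\le\min\{y,\ b\lambda(S)\}.\label{eq:hidden}
\end{align}
\end{lemma}
\begin{proof}
Let $I=\{i:P_i\cap S=\varnothing\}$. Exchanging the order of summation gives
\begin{equation}
 \frac1N\sum_{i\in I}x(P_i)=\sum_vx(v)\bigl(g(S\cup\{v\})-g(S)\bigr)\le\|x\|_1\lambda(S).
 \label{eq:count}
\end{equation}
The indices outside $I$ contribute at most $g(S)$ to $g(x)$, which proves~\eqref{eq:dual}. By the definition of a truncation, $\min\{1,x(R_i)\}\le\min\{1,(x+b\pi)(P_i)\}$. So $\hf(x)\le g(x+b\pi)$, and~\eqref{eq:extra} follows from~\eqref{eq:dual}.

Finally, $\hf(S)-g(S)$ is the fraction of indices that lie in $I$ and have $R_i\cap S\ne\varnothing$. Each such index has $P_i\ne R_i$, and hence $b\pi(P_i)\ge1$. The fraction is therefore at most $y$, and it is at most $b\lambda(S)$ by~\eqref{eq:count}.
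\end{proof}

\begin{lemma}[Greedy recurrence]
\label{lem:rec}
Let $S_0,S_1,\dots$ be obtained by greedy steps from any $S_0$. If $a\ge1$ and $Z\le g(S_t)+a\lambda(S_t)$ for all $t$, then
\[
 Z-g(S_{t+u})\le(1-1/a)^u\bigl(Z-g(S_t)\bigr)\qquad(t,u\ge0).
\]
In particular, if $S_0=\varnothing$, $j\ge1$, and $\|x\|_1\le j$, then $g(S_j)\ge\rho_j\,g(x)$.
\end{lemma}
\begin{proof}
A step from $S_t$ gains $\lambda(S_t)\ge(Z-g(S_t))/a$. Iterating gives the first claim. For the second, take $Z=g(x)$ and $a=j$, and use~\eqref{eq:dual}.
\end{proof}

\begin{theorem}[Truncation with a large score loses nothing]
\label{thm:free}
Let $\|x\|_1\le k$ and $0\le Z\le\hf(x)$. If a $b$-truncation has score $y\ge5bZ/k$, then $k$ greedy steps from the empty set give $g(S_k)\ge\rho_kZ$.
\end{theorem}
\begin{proof}
By~\eqref{eq:extra}, Lemma~\ref{lem:rec} applies to $Z$ with $a=k+b$. This settles the case $b=0$.

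Let $b\ge1$ and $j=\min\{b,k\}$. Concavity gives $g(j\pi)\ge(j/b)y\ge5jZ/k$, so
\[
 g(S_j)\ge\rho_j\cdot5jZ/k\ge3jZ/k .
\]
If $3j\ge k$, then $g(S_k)\ge Z$ and we are done. Otherwise $j=b$, and $\beta=b/k$ lies in $[1/k,1/3)$. Apply the recurrence to the remaining $k-b$ steps. Since $(k-b)/(k+b)\ge1-2\beta$,
\[
 Z-g(S_k)\le\Bigl(1-\frac1{k+b}\Bigr)^{k-b}(1-3\beta)Z\le e^{-1+2\beta}(1-3\beta)Z .
\]
Now $1-3\beta\le(1-\beta)(1-2\beta)\le(1-1/k)e^{-2\beta}$. Hence
\[
 Z-g(S_k)\le e^{-1}(1-1/k)Z\le(1-1/k)^kZ.\qedhere
\]
\end{proof}

\subsection{Generating a truncation within a work budget}
Let $v_1,v_2,\dots$ be the breadth-first order of an RR set $R$. A search with \emph{cap} $\ell$ expands $v_j$ only if $c(v_1)+\dots+c(v_j)\le\ell$. At the first vertex violating this condition, it records the vertex and pauses without expanding it. Let $P$ consist of the expanded vertices and the recorded one, if there is one.

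Either the search finishes with $P=R$, or $c(P)>\ell$. So the cap $C/b$ produces a $b$-truncation. In both cases $\min\{c(P),\ell\}=\min\{c(R),\ell\}$. The running time and $|P|$ are both $O(1+\min\{c(R),\ell\})$.

\begin{algorithm}[H]
\caption{$\Trunc(N,Q)$: $N$ searches sharing a work budget $Q\ge N$}
\label{alg:trunc}
$b\gets$ the least power of two that is at least $C$\;
Start $N$ independent searches with cap $C/b$, obtaining $P_1,\dots,P_N$\;
\While{$b>1$ and $\sum_i\min\{c(P_i),C/b\}<Q$}{
 $b\gets b/2$; resume every paused search with cap $C/b$\;
}
\lIf{$b=1$}{$b\gets0$}
\Return{$b$ and $P_1,\dots,P_N$}\;
\end{algorithm}

\begin{lemma}[Score and work]
\label{lem:trunc}
Algorithm~\ref{alg:trunc} returns a $b$-truncation of $N$ independent RR sets, with score $y\ge bQ/(CN)$. In every execution, its time and $\sum_i|P_i|$ are $O(Q+C)$.
\end{lemma}
\begin{proof}
Regard the root and the live edges of each sample as drawn in advance. The algorithm only reveals parts of these independent samples.

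Put $\mu(\ell)=\sum_i\min\{c(R_i),\ell\}$. If the loop ends with $b=1$, the cap is $C$ and all searches finish. The output is then a $0$-truncation, and the score bound is trivial. Otherwise $\mu(C/b)\ge Q$, and $y=b\mu(C/b)/(CN)\ge bQ/(CN)$.

The first cap lies in $(1/2,1]$, so initially $\mu\le N\le Q$. Since $\mu(2\ell)\le2\mu(\ell)$, the final cap $\ell^*$ satisfies $\mu(\ell^*)\le2Q$.

All searches share one array of discovery marks. A search clears its marks when it stops and restores them when it resumes. Search $i$ resumes with cap $\ell$ only if $c(R_i)>\ell/2$. That round costs $O(\ell)$, including the marks, because every discovered vertex other than the root came from an earlier expansion. Summing over the doubling caps, search $i$ costs $O(\min\{c(R_i),\ell^*\})$. We keep a list of the paused searches and the total cost of the finished ones, so the loop test adds constant time in each of the $O(\log(2C))$ rounds.
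\end{proof}

\section{Determining the Sample Count and the Work Budget}
\label{sec:count}
Both parameters of $\Trunc$ can be set from a constant-factor estimate of $\phi_k$. Throughout this section,
\[
 H=k\ln\frac{en}k+\ln\frac4\delta .
\]
We apply the upper bound of Lemma~\ref{lem:chernoff} to every set of size at most $k$, and the lower bound to $x^{(k)}$. For a given stream of samples and a given $\alpha$, with probability at least $1-\delta/2$ the following hold for every sample count $N$:
\begin{equation}
 \hf(S)\le(1+\alpha)f(S)+\frac H{\alpha N}\quad(|S|\le k),\qquad
 \hf(x^{(k)})\ge\Bigl(1-\frac\alpha2\Bigr)\phi_k-\frac H{\alpha N}.
 \label{eq:good}
\end{equation}

\subsection{A constant-factor estimate}
\begin{algorithm}[H]
\caption{$\Est(k,\delta)$}
Run independent searches with cap $C/k$ until $\sum_i\min\{1,k\pi(P_i)\}\ge4H$\;
Make $k$ greedy steps from $\varnothing$ on these sets, obtaining $S_k$\;
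\Return{$U=7g(S_k)$}\;
\end{algorithm}

\begin{lemma}[Estimation guarantees]
\label{lem:est}
In every execution, $\Est$ takes time $O(CH/k)$ and returns $U\in[4k/C,\,7]$. With probability at least $1-\delta/2$, we have $\phi_k\le U\le28\phi_k$.
\end{lemma}
\begin{proof}
Each summand lies in $[k/C,1]$, and its search takes time $O(C/k)$ times the summand. The final sum is less than $4H+1$. Since $H\ge k$, the searches and the greedy steps together take time $O(CH/k)$.

Let $\tau$ be the number of searches. They form a $k$-truncation with score $y\ge\max\{k/C,\,4H/\tau\}$. Lemma~\ref{lem:rec} gives $g(S_k)\ge0.63y$. This proves the range of $U$, and also that $H/\tau\le g(S_k)/2$.

Assume~\eqref{eq:good} with $\alpha=1$, and evaluate it at $N=\tau$. First, $g(S_k)\le\hf(S_k)\le2\phi_k+g(S_k)/2$, so $U\le28\phi_k$. Second, $k\lambda(S_k)\le g(S_k)$ because gains are nonincreasing. By~\eqref{eq:extra},
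\[
 \frac{\phi_k}2-\frac{g(S_k)}2\le\hf(x^{(k)})\le g(S_k)+2k\lambda(S_k)\le3g(S_k).
\]
Hence $\phi_k\le U$.
\end{proof}

\subsection{The complete algorithm: correctness and running time}
\begin{algorithm}[H]
\caption{Seed selection for a given budget}
\label{alg:main}
$U\gets\Est(k,\delta)$\;
$N\gets\lceil504H/(\eps^2U)\rceil$; $Q\gets5CNU/k$\;
Run $\Trunc(N,Q)$ with fresh randomness\;
\Return{the set $S_k$ obtained by $k$ greedy steps from $\varnothing$}\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $U\ge4k/C$, we have $Q\ge N$, as $\Trunc$ requires. Since $U\le7$, we have $Q\le5C(504H/\eps^2+7)/k$. Building the incoming adjacency lists takes time $O(C)$. By Lemmas~\ref{lem:trunc} and~\ref{lem:est}, every execution takes time $O(CH/(k\eps^2))$, which is~\eqref{eq:time}.

Let $\alpha=\eps/3$. With probability at least $1-\delta$, we have $\phi_k\le U\le28\phi_k$ and the fresh samples satisfy~\eqref{eq:good}. In that case $N\phi_k\ge18H/\eps^2$, so $H/(\alpha N)\le\alpha\phi_k/2$. Thus $Z=(1-\alpha)\phi_k$ is at most $\hf(x^{(k)})$. Lemma~\ref{lem:trunc} gives $y\ge5bU/k\ge5bZ/k$, so Theorem~\ref{thm:free} applies. Using $f(S_k)\le\phi_k$,
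\[
 \rho_k(1-\alpha)\phi_k\le g(S_k)\le\hf(S_k)\le f(S_k)+\tfrac32\alpha\phi_k .
\]
Therefore $f(S_k)\ge(\rho_k-\tfrac52\alpha)\phi_k\ge(\rho_k-\eps)\phi_k$.
\end{proof}

\section{One Ordering for All Budgets}
\label{sec:order}
We now lower a gain threshold in phases and draw new samples for each phase. Related schedules appear in \citet{CDPW14} and \citet{Seddighin26}. Set
\[
 \alpha=\frac\eps{240},\quad \kappa=2^{12},\quad J=\lceil\log_2(128n)\rceil,\quad
 L=\ln\frac{5n(J+1)}\delta,\quad \theta_j=16\cdot2^{-j}.
\]
Let $d$ be the least multiple of $16$ that is at least $L/\alpha^2$.

\begin{algorithm}[H]
\caption{An ordering for all budgets}
\label{alg:order}
$S\gets$ the empty list\;
\For{$j=0,\dots,J$}{
 Run $\Trunc(d/\theta_j,\ \kappa Cd)$ with fresh randomness\;
 \lWhile{$\lambda(S)\ge\theta_j$ on these samples}{append a vertex to $S$ by a greedy step}
}
\Return{$S$, followed by the remaining vertices in any order}\;
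\end{algorithm}

The calls are valid because $d/\theta_j\le16nd\le\kappa Cd$. Each phase takes time $O(Cd)$, which gives the time bound of Theorem~\ref{thm:order}. A subscript $j$ will denote a quantity of phase $j$. By Lemma~\ref{lem:trunc},
\begin{equation}
 y_j\ge\kappa b_j\theta_j .
 \label{eq:score}
\end{equation}

Apply Lemma~\ref{lem:chernoff} in each phase, with $H=|A|L$ for each nonempty set $A$ and with $H=L$ for each $x^{(k)}$. The total failure probability is at most
\[
 (J+1)\Bigl(2\sum_{t\ge1}(ne^{-L})^t+ne^{-L}\Bigr)\le\delta.
\]
For the rest of this section we may therefore assume that, for all $j$, $A$, and $k$,
\begin{equation}
 |\hf_j(A)-f(A)|\le\alpha f(A)+\alpha\theta_j|A|,\qquad
 \hf_j(x^{(k)})\ge(1-\alpha)\phi_k-\alpha\theta_j .
 \label{eq:good2}
\end{equation}
The numerical estimates below use $\alpha\le1/960$.

\subsection{The head start}
\begin{lemma}[Phase invariants]
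\label{lem:inv}
Throughout phase $j$, we have $|S|\theta_j\le3f(S)$. At the end of phase $j$, every $x\ge0$ satisfies $\hf_j(x)\le1.01f(S)+\|x\|_1\theta_j$.
\end{lemma}
\begin{proof}
Let $A_l$ be the set of vertices added so far in phase $l\le j$. Then $\hf_l(A_l)\ge g_l(A_l)\ge|A_l|\theta_l$. By~\eqref{eq:good2}, $|A_l|\le\frac{1+\alpha}{1-\alpha}f(S)/\theta_l$. Summing the geometric series over $l$ proves the first claim.

At the end of the phase, $\lambda_j(S)<\theta_j$. By~\eqref{eq:score} and~\eqref{eq:dual}, $\kappa b_j\theta_j\le g_j(S)+b_j\theta_j$. Then~\eqref{eq:extra} gives
\[
 \hf_j(x)\le\frac{\kappa}{\kappa-1}\,g_j(S)+\|x\|_1\theta_j .
\]
Finally, $g_j(S)\le\hf_j(S)\le(1+4\alpha)f(S)$ by~\eqref{eq:good2} and the first claim.
\end{proof}

Fix a budget $k$ and put $\nu=\phi_k/k\in[1/n,1]$. Let $i$ be the last phase with $\theta_i\ge16\nu$. Then $i\le\log_2n$, so the phases $i+1,\dots,i+7$ exist. We call them the \emph{window}. Their thresholds lie in $[\nu/8,16\nu)$, and $\theta_{i+7}<\nu/4$.

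Let $s$ and $z$ be the size and the $f$-value of $S$ at the end of phase $i$. We have $s<k$, since otherwise Lemma~\ref{lem:inv} would give a set of $k$ vertices with value at least $16\phi_k/3$. So $\beta=z/\phi_k$ lies in $[0,1]$, and Lemma~\ref{lem:inv} gives
\begin{equation}
 s/k\le3\beta/16 .
 \label{eq:s}
\end{equation}

\begin{lemma}[Truncation in the window]
\label{lem:window}
Every phase $j$ in the window has $y_j\le2z$ and $b_j/k\le\beta/256$.
\end{lemma}
\begin{proof}
If $b_j=0$, then $y_j=0$ and there is nothing to prove. Otherwise, let $A$ be the result of $b_j$ greedy steps from $\varnothing$ on the samples of phase $j$. Lemma~\ref{lem:rec} gives $\hf_j(A)\ge g_j(A)\ge0.63y_j$. By~\eqref{eq:score},
\[
 |A|\theta_j\le|A|\theta_i\le128b_j\theta_j\le y_j/32 .
\]
Applying~\eqref{eq:good2} in phase $j$ and then in phase $i$ gives $\hf_i(A)\ge0.6y_j$. On the other hand, Lemma~\ref{lem:inv} gives $\hf_i(A)\le1.01z+y_j/32$. Hence $y_j\le2z$. It follows that $b_j\nu\le8b_j\theta_j\le16z/\kappa$, which is the second claim.
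\end{proof}

\subsection{Progress across phases}
Let $b$ be the largest $b_j$ in the window, and write $\zeta=17\alpha\phi_k$ and $D(A)=\phi_k-f(A)$. In the window, \eqref{eq:good2} implies
\begin{equation}
 |\hf_j(A)-f(A)|\le\zeta\quad(|A|\le k),\qquad \hf_j(x^{(k)})\ge\phi_k-\zeta .
 \label{eq:good3}
\end{equation}
A new truncation can hide some of the coverage of the current set. The next lemma shows that $5b$ steps restore almost all of it.

\begin{lemma}[Progress in one phase]
\label{lem:progress}
Suppose a phase $j$ in the window starts from $A$ and reaches $A'$ after $t$ steps, where $|A'|\le k$. Then
\[
 D(A')\le\exp\Bigl(-\frac{\max\{t-5b,0\}}{k+b}\Bigr)D(A)+2e^{-5}z+2\zeta .
\]
\end{lemma}
\begin{proof}
For $t\le5b$ this follows from monotonicity. Otherwise, let $A''$ be the set after $5b$ steps. We claim that
\[
 \hf_j(A)-g_j(A'')\le2e^{-5}z .
\]
If $b_j=0$, then $g_j=\hf_j$ and the claim is clear. If $b_j\ge1$, then~\eqref{eq:hidden} shows that every $B\supseteq A$ satisfies $\hf_j(A)\le\hf_j(B)\le g_j(B)+b_j\lambda_j(B)$. It also shows that $\hf_j(A)-g_j(A)\le y_j\le2z$. Lemma~\ref{lem:rec} with $a=b_j\le b$ proves the claim.

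Put $Z=\phi_k-\zeta$. The claim and~\eqref{eq:good3} give $Z-g_j(A'')\le D(A)+2e^{-5}z$. By~\eqref{eq:extra} and~\eqref{eq:good3}, Lemma~\ref{lem:rec} applies to $Z$ with $a=k+b$. Since $D(A)\ge0$,
\[
 Z-g_j(A')\le e^{-(t-5b)/(k+b)}D(A)+2e^{-5}z .
\]
The lemma follows because $f(A')\ge g_j(A')-\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $S_k$ consist of the first $k$ vertices of the output. Suppose first that $|S|\le k$ at the end of phase $i+7$. Lemma~\ref{lem:inv} and~\eqref{eq:good3} give $\phi_k-\zeta\le1.01f(S)+\phi_k/4$. So $f(S_k)\ge f(S)\ge0.7\phi_k$, which suffices.

Otherwise, positions $s+1,\dots,k$ are all filled in the window. Applying Lemma~\ref{lem:progress} at most seven times gives
\[
 D(S_k)\le\exp\Bigl(-\frac{k-s-35b}{k+b}\Bigr)(1-\beta)\phi_k+14e^{-5}z+14\zeta .
\]
By~\eqref{eq:s} and Lemma~\ref{lem:window},
\[
 \frac{k-s-35b}{k+b}\ge1-\frac{s+36b}k\ge1-\frac\beta2 .
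\]
Also, $1-\beta\le(1-\beta/2)^2\le(1-\beta/2)e^{-\beta/2}$. Since $\beta\phi_k=z$ and $14e^{-5}<1/(2e)$,
\[
 D(S_k)\le\frac{\phi_k}e-\frac z{2e}+14e^{-5}z+238\alpha\phi_k\le\Bigl(\frac1e+\eps\Bigr)\phi_k .
\]
The event~\eqref{eq:good2} does not depend on $k$, so this holds for all budgets simultaneously.
\end{proof}

\section{Extension to the Triggering Model}
\label{sec:trigger}
We use the cost model of \citet[Section~5]{Zhang26}. After preprocessing, each vertex has a known integer $c(v)\ge1$ such that drawing $T_v$ and queueing its members takes worst-case time $O(c(v))$. Different draws are independent. Put $C=\sum_vc(v)$ and $\pi(v)=c(v)/C$.

\begin{theorem}[Triggering models]
In this model, Theorems~\ref{thm:main} and~\ref{thm:order} hold with $C$ in place of $m+n$, plus the preprocessing time.
\end{theorem}
\begin{proof}
The triggering sets are independent across vertices, and a search expands each vertex at most once. Drawing $T_v$ upon expansion therefore produces an RR set with the correct distribution. Beyond this, Sections~\ref{sec:truncation}--\ref{sec:order} use only the identity $f(S)=\sigma(S)/n$, the bound $c(v)\ge1$, and the $O(c(v))$ time for an expansion.
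\end{proof}

\section{Lower Bounds for Sampling Access}
\label{sec:lower}
In this section $c(v)=1+\deg^-(v)$. The algorithm knows $G$, $k$, and $\eps$, and it may choose adaptively which vertices to sample.

\subsection{Hidden candidates}
Let $k\ge2$, and choose integers $q\ge\eps^{-2}$ and $M\ge\max\{(1600q)^4,r\}$. The graph has three layers:
\begin{itemize}
\item $qk$ groups of $M$ \emph{candidates} each, with no incoming edges;
\item $2k$ \emph{hubs}, each with an edge from every candidate;
\item $qM$ private \emph{leaves} for each hub, joined to it by edges that are always live.
\end{itemize}
There are $W=2k(1+qM)$ hubs and leaves in total. We have
\[
 r\le n/k=3qM+2\le M^2,\qquad m+n\le5k\cdot qkM,\qquad k\le\eps W/10 .
\]
All hubs will have the same triggering distribution, and sampling any other vertex reveals nothing. A hub sample costs more than $qkM$. So a frugal algorithm takes at most
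\[
 N=\lfloor10^{-4}k\eps^{-2}\ln M\rfloor
\]
hub samples.

For a seed set $S$ with $|S|\le k$, let $u(S)$ be the probability that a hub's triggering set misses $S$. Then $\sigma(S)$ is an explicit affine function of $u(S)$ with slope in $[-W,0]$. If $S$ contains $j$ hubs, then
\begin{equation}
 \sigma(S)\le k+W\Bigl[1-\Bigl(1-\frac j{2k}\Bigr)u(S)\Bigr].
 \label{eq:value}
\end{equation}

In each group, independently, declare one uniformly random candidate \emph{good} and the others \emph{bad}. In the \emph{product model}, a hub's triggering set contains each candidate independently. The probability is $p=1/k$ for a good candidate and $p'=(1-24\eps)/k\ge0.7/k$ for a bad one. For each choice of good candidates, this is an IC network.

\begin{lemma}[Few samples give a poor solution]
\label{lem:hidden}
Let $S$, with $|S|\le k$, be computed from $N$ hub samples of the product model and independent random bits. With probability at least $9/10$, which includes the choice of good candidates, $\sigma(S)\le(\rho_k-2.9\eps)W$. For $k\ge1/\eps$, this bound is at most $(1-1/e-2.5\eps)W$.
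\end{lemma}
\begin{proof}
Fix a group. Let $\E_0$ denote expectation when all its members are bad, and let $L_v$ be the likelihood ratio of the samples for the alternative that $v$ alone is good. Then
\[
 \E_0L_v^2=\Bigl(1+\frac{(p-p')^2}{p'(1-p')}\Bigr)^N\le\exp\bigl(3(24\eps)^2N/k\bigr)\le\sqrt M .
\]
The groups are independent, so the posterior probability that $v$ is good is $\psi_v=L_v/\sum_wL_w$, with the sum taken over its group. The true law of the group's observations has density $\frac1M\sum_wL_w$ with respect to the all-bad law. Therefore
\[
 \E\max_v\psi_v=\frac1M\,\E_0\max_vL_v\le\frac1M\Bigl(\sum_v\E_0L_v^2\Bigr)^{1/2}\le M^{-1/4}\le\frac1{1600q}.
\]

Call a group \emph{exposed} if $\max_v\psi_v>1/40$. By Markov's inequality, the expected number of exposed groups is at most $k/40$. The sum of $\psi_v$ over the candidates in $S$ is at most $k/40$ plus the number of exposed groups. So the number $a$ of good candidates in $S$ has $\E a\le k/20$, and $a\le k/2$ with probability at least $9/10$.

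Suppose $a\le k/2$, and let $S$ contain $j$ hubs. Since $(1-p')^k\le e^{-0.7}<1/2$, convexity gives $(1-p')^j\le1-j/(2k)$. Using $(1-p')/(1-p)\ge1+24\eps/k$ and $(1-p)^k\ge1/4$, we get
\[
 \Bigl(1-\frac j{2k}\Bigr)u(S)\ge(1-p)^a(1-p')^{k-a}\ge(1-p)^k(1+12\eps)\ge1-\rho_k+3\eps .
\]
Now~\eqref{eq:value} gives the first claim. The second follows from $\rho_k\le1-1/e+1/(ek)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $X\sim\operatorname{Bin}(qk,1/k)$. It has mean $q$ and variance at most $q$, so
\begin{equation}
 \E\min\{1,X/q\}=1-\tfrac12\E|X/q-1|\ge1-\frac1{2\sqrt q}\ge1-\frac\eps2 .
 \label{eq:bin}
\end{equation}
Put weight $1/q$ on each of the $qk$ good candidates. The RR set of a hub or leaf then has weight distributed as $X/q$. Hence $\LP_k\ge(1-\eps/2)W$ in the product model.

The two guarantees in part~(a) thus require $\sigma(S)\ge(\rho_k-1.5\eps)W$ and $\sigma(S)\ge(1-1/e-1.5\eps)W$, respectively. By Lemma~\ref{lem:hidden}, a frugal algorithm meets the relevant requirement with probability at most $1/10$, on average over the good candidates. Some fixed choice of good candidates is at least as bad for it.
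\end{proof}

\subsection{The integral optimum}
\label{sec:conditional}
A lower bound against $\OPT_k$ must restrict computation. For example, run Zhang's algorithm with accuracy $1/4$ and replace greedy by exhaustive search. This gives ratio $3/4$ at expected sampling cost $O((m+n)\ln(en/k))$ for constant $\delta$.

Consider $k$ variables with values in $\{1,\dots,q\}$. A \emph{literal} asserts that a given variable has a given value, and a \emph{clause} is a disjunction of $q$ literals. A \emph{random clause} has independent uniform literals.

\begin{hypothesis}[Random clauses are hard to refute]
\label{hyp:csp}
For every $\gamma>0$, there are arbitrarily large $q$ with the following property. For every integer $\Delta\ge1$, no randomized polynomial-time algorithm does both of the following for all large $k$:
\begin{enumerate}
\item[(i)] it accepts, with probability at least $2/3$, every list of $\Delta k$ clauses for which some assignment satisfies a $1-\gamma$ fraction;
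\item[(ii)] it accepts a list of $\Delta k$ independent random clauses with probability at most $1/3$.
\end{enumerate}
\end{hypothesis}

This is a large-alphabet case of the random CSP hypothesis of \citet{BKS13}, which generalizes that of \citet{Feige02}. The evidence for it is as follows. For prime $q$, the values of a uniformly random affine function on $\mathbb F_q$ are pairwise uniform, and they include a zero with probability at least $1-1/q$. By \citet[Theorem~1.1]{KMOW17} and its stated extension to larger alphabets, constant-degree sum-of-squares therefore cannot certify that a random list has value below $1-1/q-o(1)$. Our proof uses only the hypothesis itself.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Suppose such an algorithm exists. Take $\gamma=\eps/4$ and a corresponding $q\ge\eps^{-2}$ from the hypothesis. Fix $M$ as above, and let $\Delta=\lceil16\eps^{-2}\ln(en/k)\rceil$. This is a constant, because $n/k=3qM+2$. We construct a test for lists of $\Delta k$ clauses.

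Identify the $qk$ groups with the literals, and choose the good candidates at random. Convert each clause, independently, into a set of candidates:
\begin{enumerate}
\item Draw $X\sim\operatorname{Bin}(qk,1/k)$.
\item List the literals of the clause in random order, followed by fresh uniform literals. Keep the first $X$ distinct ones.
\item Take the good candidates of the kept literals, and add each bad candidate independently with probability $p'$.
\end{enumerate}
Let each hub's triggering set be uniform among the resulting $\Delta k$ sets. Run the algorithm on this model and compute $\sigma(S)$ exactly. Accept if $\sigma(S)\ge(1-1/e-2\eps)W$. All of this takes polynomial time.

\emph{Nearly satisfiable lists.} Take an assignment satisfying a $1-\gamma$ fraction of the clauses, and let $O$ consist of the good candidates of its $k$ true literals. A given literal of a clause is kept with probability at least $\E\min\{1,X/q\}$, which is at least $1-\eps/2$ by~\eqref{eq:bin}. So in expectation $O$ meets at least a $1-3\eps/4$ fraction of the sets. By Hoeffding's inequality, $\OPT_k\ge(1-\eps)W$ with probability $1-o(1)$ as $k\to\infty$. The test then accepts whenever the algorithm succeeds. Its acceptance probability is at least $3/4-o(1)$.

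\emph{Random lists.} The kept literals now form a uniformly random subset of size $X$, so each literal is kept independently with probability $1/k$. Given the good candidates, the $\Delta k$ sets are therefore independent hub samples of the product model. The algorithm sees at most $N$ of them, at indices drawn independently of their contents. Its run can thus be simulated from $N$ product samples. By Lemma~\ref{lem:hidden}, for large $k$ and with probability at least $9/10$, its output has value at most $(1-1/e-2.5\eps)W$ \emph{in the product model}.

By Hoeffding's inequality and a union bound, $u(S)$ differs between the two models by at most $\eps/4$ for all $S$ with $|S|\le k$, except with probability
\[
 2(en/k)^ke^{-\Delta k\eps^2/8}=o(1).
\]
When both events hold, $\sigma(S)\le(1-1/e-2.25\eps)W$ in the constructed model, and the test rejects. Its acceptance probability is at most $1/10+o(1)$.

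The test satisfies (i) and (ii) for all large $k$, contradicting the hypothesis.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
Greedy on reverse searches with a common cap removes the budget factor from the running time while keeping the $\eps^{-2}$ dependence of ordinary RR sampling. The time bound holds in every execution. Under sampling access it is optimal against the fractional optimum, and conditionally optimal against the integral one.

Three questions remain open here. We do not know whether the extra logarithm in Theorem~\ref{thm:order} is needed. We do not know whether Theorem~\ref{thm:lower}(b) follows from a weaker assumption. Finally, an algorithm that exploits explicitly given IC probabilities might improve on $\eps^{-2}$.

\end{document}
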